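\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Infinite point perturbation on the unit circle]{Infinite point perturbation on the unit circle and the sharp rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study measures on the unit circle whose Verblunsky coefficients $\alpha_n$ approach a periodic sequence $\beta_n$. Wong proved that, under a bounded variation condition, asymptotic periodicity survives the addition of finitely many pure points to the gaps of the essential spectrum.

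In the first five sections, we drop bounded variation and allow infinitely many points. If $\alpha_n-\beta_n=O(1/n)$, then asymptotic periodicity survives the addition of any set of points obeying the Blaschke condition, with arbitrary summable weights. The Szeg\H o condition is not assumed and may fail.

In the last three sections, we show that both hypotheses are sharp. The rate $1/n$ cannot be replaced by any slower monotone rate, even under bounded variation, and the Blaschke condition cannot be weakened. Finally, for $\alpha_n=L+c_n$ with $L<0$ and $c_n\to0$ real and monotone, we prove that the conclusion holds if and only if $nc_n$ is bounded below.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\mu$ be a finite positive measure on $\T$ with infinite support. We write $\Phi_n$ and $\vp_n$ for its monic and orthonormal polynomials, $\vp_n^*(z)=z^n\ol{\vp_n(1/\ol z)}$, and $K_n(z,\zeta)=\sum_{j\le n}\ol{\vp_j(\zeta)}\vp_j(z)$. The Verblunsky coefficients $\alpha_n=-\ol{\Phi_{n+1}(0)}$ and the numbers $\rho_n=(1-|\alpha_n|^2)^{1/2}=\|\Phi_{n+1}\|/\|\Phi_n\|$ enter the Szeg\H o recursion
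\be\label{szego}
\begin{pmatrix}\vp_{n+1}\\ \vp_{n+1}^*\end{pmatrix}=A(\alpha_n,z)\begin{pmatrix}\vp_n\\ \vp_n^*\end{pmatrix},\qquad
A(\alpha,z)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}z&-\ol\alpha\\-z\alpha&1\end{pmatrix}.
\ee
Multiplying $\mu$ by a constant does not change $\alpha_n$, so we do not normalize our measures. Objects without a label belong to $\mu$. The letters $C$ and $c$ denote positive constants that may change from line to line. The general theory can be found in \cite{simon}.

\subsection{The point mass problem}
If $\nu=\mu+\gamma\delta_\zeta$ with $\zeta\in\T$ and $\gamma>0$, then
\begin{align}
\Phi_n(z,\nu)&=\Phi_n(z)-\frac{\Phi_n(\zeta)K_{n-1}(z,\zeta)}{\gamma^{-1}+K_{n-1}(\zeta,\zeta)},\label{ger}\\
\alpha_n(\nu)&=\alpha_n+\frac{\rho_n\ol{\vp_{n+1}(\zeta)}\vp_n^*(\zeta)}{\gamma^{-1}+K_n(\zeta,\zeta)}.\label{wong}
\end{align}
The first formula is due to Geronimus, and the second is proved in \cite{wong1}.

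We call $\mu$ \emph{asymptotically periodic}, with limit $\beta$, if $\alpha_n-\beta_n\to0$ for a sequence $\beta=(\beta_n)$ in $\mathbb D$ of some period $p$. In \cite{wong2}, Wong assumed in addition that
\be\label{bv}
\sum_n|\alpha_{n+p}-\alpha_n|<\infty .
\ee
She proved that both properties pass to $\nu$ when $\zeta$ lies in a gap, and she computed the new limit for $p=1$. Induction then handles finitely many points. It gives no control over infinitely many, which is the case we study here.

\subsection{Gaps and Periodicity}\label{secgaps}
We collect some facts from Chapter 11 of \cite{simon}. Put $\rho_n^0=(1-|\beta_n|^2)^{1/2}$, $T_n(z)=A(\beta_{n-1},z)\cdots A(\beta_0,z)$, and
\[
q=2p,\qquad \cD(z)=z^{-p}\tr T_q(z).
\]
On $\T$ the Laurent polynomial $\cD$ is real and at least $-2$. Every measure with limit $\beta$ has essential support $E=\{z\in\T:\cD(z)\le2\}$. The components of $\T\setminus E$ are the \emph{gaps}, and their endpoints are the \emph{edges}. We always assume $E\ne\T$. The $p$-periodic sequences with a given set $E$ form a compact set, the isospectral torus. At an edge $\xi$, the matrix $T_p(\xi)$ is not diagonalizable, and
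\be\label{jordan}
\xi^{-p}T_q(\xi)=1+\mathcal N,\qquad \mathcal N\ne0,\quad \mathcal N^2=0.
\ee
The kernel of $\mathcal N$ is spanned by a vector whose two components have equal modulus.

For $x=w+w^{-1}$ with $|w|\le1$, let $g(x)=-\log|w|$, and put
\[
G(z)=q^{-1}g(\cD(z)),\qquad z\in\T .
\]
This is the restriction to $\T$ of the Green function of $\mathbb C\setminus E$, so it depends on $E$ only. It is comparable to $\dist(z,E)^{1/2}$. The eigenvalues of $T_p(z)$ have moduli $e^{\pm pG(z)}$.

A \emph{Blaschke measure} is a measure $\sigma=\sum_j\gamma_j\delta_{\zeta_j}$, with distinct points $\zeta_j\in\T\setminus E$ and weights $\gamma_j>0$, such that
\be\label{blaschke}
\sum_j\gamma_j<\infty,\qquad \sum_j\dist(\zeta_j,E)^{1/2}<\infty .
\ee
We call an asymptotically periodic measure $\mu$ \emph{stable} if $\mu+\sigma$ is asymptotically periodic for every Blaschke measure $\sigma$.

\section{Results}

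We begin with one point. Here no hypothesis beyond $\alpha_n-\beta_n\to0$ is needed.

\begin{theorem}\label{thm1}
For each $p$-periodic $\beta$ and each $\zeta$ in a gap, there is a $p$-periodic sequence $\mathcal S_\zeta\beta$ with the same set $E$ and the following property. Let $\mu$ have limit $\beta$ and let $\nu=\mu+\gamma\delta_\zeta$. Put $\beta'=\mathcal S_\zeta\beta$ if $\mu(\{\zeta\})=0$, and $\beta'=\beta$ otherwise. Then $\nu$ has limit $\beta'$, and for some $C$ and $\vartheta<1$,
\begin{align}
|\alpha_n(\nu)-\beta'_n|&\le C\vartheta^n+C\sum_{k\le n}\vartheta^{n-k}|\alpha_k-\beta_k|,\label{est1}\\
|\alpha_{n+p}(\nu)-\alpha_n(\nu)|&\le C\vartheta^n+C\sum_{k\le n}\vartheta^{n-k}|\alpha_{k+p}-\alpha_k|.\label{est2}
\end{align}
If $\beta_n\equiv L$ and $\zeta=e^{i\theta}$ with $|\theta|<2\arcsin|L|$, then $\mathcal S_\zeta\beta\equiv Le^{i\omega(\zeta)}$, where $\omega(\zeta)=2\arccos\big(\sin(\theta/2)/|L|\big)$.
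\end{theorem}

\noindent\textit{Remark about Theorem \ref{thm1}: under \eqref{bv}, the convergence, the value of $\omega$ and the preservation of \eqref{bv} are due to Wong \cite{wong2}. Convergence without \eqref{bv} comes from the classical argument of Poincar\'e; compare Nevai \cite{nevai} on the real line and the ratio asymptotics in \cite{bl}. We need the quantitative form \eqref{est1}.}

\medskip
Our main result concerns infinitely many points.

\begin{theorem}\label{thm2}
Let $\mu$ have the $p$-periodic limit $\beta$. Suppose that one of the following holds.
\begin{enumerate}
\item[(A)] $\sum_{k=m}^n|\alpha_k-\beta_k|\to0$ whenever $m,n\to\infty$ with $m/n\to1$.
\item[(B)] The restriction of $\mu$ to the gaps is a Blaschke measure, and $\prod_{k=m}^n\rho_k/\rho_k^0\to1$ whenever $m,n\to\infty$ with $m/n\to1$.
\end{enumerate}
Then $\mu$ is stable. More precisely, let $\sigma$ be a Blaschke measure, and let $\zeta_1,\zeta_2,\dots$ be those of its atoms that are not atoms of $\mu$. Then $\mu+\sigma$ has the $p$-periodic limit $\lim_{k}\mathcal S_{\zeta_k}\cdots\mathcal S_{\zeta_1}\beta$, whatever the weights. If $\beta_n\equiv L$, then
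\[
\lim_{n\to\infty}\alpha_n(\mu+\sigma)=L\prod_je^{i\omega(\zeta_j)} .
\]
\end{theorem}

\noindent\textit{Two remarks about Theorem \ref{thm2}:\\
(i) Condition (A) holds if $\alpha_n-\beta_n$ is the sum of an $\ell^1$ sequence and a sequence that is $O(1/n)$. The second condition in (B) holds if $\prod_k\rho_k/\rho_k^0$ converges, that is, if the norms $\|\Phi_n\|$ have Szeg\H o asymptotics. Both are conditions of slow oscillation in the sense of Tauberian theory.\\
(ii) The Szeg\H o condition on $E$ need not hold. If $L<0$ and $\alpha_n=L-1/n$ for large $n$, then (A) holds and $\|\Phi_n\|/\operatorname{cap}(E)^n\to0$. By Jensen's inequality, the Szeg\H o condition would keep this quotient away from zero.}

\medskip
It is natural to ask whether every asymptotically periodic measure is stable, or at least every one that obeys \eqref{bv}. The answer is no, and the rate $1/n$ is the exact threshold.

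\begin{theorem}\label{thm3}
\begin{enumerate}
\item Let $\mu$ be stable, and let $\xi$ be an edge that is not a limit of atoms of $\mu$ lying in the gaps. Then $\log|\vp_n(\xi)|\le C\sqrt n$ for $n\ge1$.
\item Let $\beta$ be any $p$-periodic sequence with a gap, and let $\eps_n\searrow0$ with $\sup_n n\eps_n=\infty$. Then there is a measure that is not stable, although it obeys \eqref{bv} and $|\alpha_n-\beta_n|\le\eps_n$ for all large $n$.
\end{enumerate}
\end{theorem}

Thus, for $\eps_n\searrow0$, \emph{all measures with $\alpha_n-\beta_n=O(\eps_n)$ are stable if and only if $\eps_n=O(1/n)$.} Next, we show that the Blaschke condition is sharp for every $\mu$.

\begin{theorem}\label{thm4}
Let $\mu$ be asymptotically periodic. Let $\zeta_1,\zeta_2,\dots$ be distinct points in the gaps that are not atoms of $\mu$ and accumulate only at edges. If $\sum_j\dist(\zeta_j,E)^{1/2}=\infty$, then there are summable weights $\gamma_j>0$ such that $\mu+\sum_j\gamma_j\delta_{\zeta_j}$ is not asymptotically periodic, for any period.
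\end{theorem}

Finally, we decide stability for all monotone members of the family in Corollary 2.1 of \cite{wong2}. The criterion is one-sided.

\begin{corollary}\label{cor}
Let $\alpha_n=L+c_n\in(-1,1)$, where $-1<L<0$ and $c_n$ tends to zero monotonically. Then $\mu$ is stable if and only if $\inf_n nc_n>-\infty$.
\end{corollary}

We do not characterize all stable measures. Conditions (A) and (B) are sufficient, and Corollary \ref{cor} shows that they are not necessary.

\medskip
The closest earlier work on infinitely many mass points is that of Peherstorfer--Yuditskii \cite{py1,py2}. They obtained strong asymptotics on an interval, and on homogeneous subsets of the line, under the Blaschke condition together with the Szeg\H o condition. Finite gap sets are also treated in \cite{csz2}, and Blaschke sequences outside the disk in \cite{nvy}. We take from this work the idea of building trial polynomials from Blaschke products. The recent bounds of Alpan--Zinchenko \cite{az} on the line give $\|\Phi_n\|/\operatorname{cap}(E)^n\to0$ when the Blaschke condition holds and the Szeg\H o condition fails. They do not compare the norms for $\mu$ and $\mu+\sigma$, which is what we need.

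Outside the Szeg\H o class, Christiansen--Simon--Zinchenko \cite{csz3} proved asymptotics for certain conditionally summable $\ell^2$ perturbations. Zlato\v s \cite{zlatos} studied the Szeg\H o condition for Jacobi parameters that converge at the rate $1/n$. Simanek \cite{simanek} studied the addition of one point to general measures. The distinction between approaching an isospectral torus and converging to one of its points is emphasized by Damanik--Killip--Simon \cite{dks}. Our results concern the latter.

\section{Tools}

\subsection{The ratio of the norms}
For a finite positive measure $\sigma$ on $\T$ and $\nu=\mu+\sigma$, put
\[
r_n=r_n(\mu,\sigma)=\log\frac{\|\Phi_n(\nu)\|_\nu^2}{\|\Phi_n\|_\mu^2}\ge0 .
\]
By the extremal property of $\Phi_n$, this quantity increases with $\sigma$ and is at most $\int|\vp_n|^2d\sigma$. Clearly
\be\label{add}
r_n(\mu,\sigma'+\sigma)=r_n(\mu,\sigma')+r_n(\mu+\sigma',\sigma).
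\ee
Computing the Gram determinant of $\vp_0,\dots,\vp_n$ in $L^2(\nu)$ gives
\be\label{det}
\sum_{k\le n}r_k=\log\det(1+\Sigma_n),\qquad \Sigma_n=\Big(\int\ol{\vp_i}\vp_j\,d\sigma\Big)_{i,j\le n}.
\ee

\begin{lemma}\label{lemflow}
Let $\mu_\tau=\mu+\tau\sigma$. With all objects in the integrands taken for $\mu_\tau$,
\be\label{flow}
r_n=\int_0^1\!\!\int|\vp_n|^2\,d\sigma\,d\tau,\qquad
\alpha_n(\nu)-\alpha_n(\mu)=\int_0^1\!\!\int\rho_n\ol{\vp_{n+1}}\vp_n^*\,d\sigma\,d\tau .
\ee
Consequently,
\be\label{lip}
|\alpha_n(\nu)-\alpha_n(\mu)|\le2r_n,\qquad r_{n+1}\le\big(1+4\rho_n(\mu)^{-2}\big)r_n .
\ee
\end{lemma}

\begin{proof}
The polynomial $\partial_\tau\Phi_n$ has degree less than $n$, so $\partial_\tau\|\Phi_n\|^2=\int|\Phi_n|^2d\sigma$. This gives the first formula. Differentiating the orthogonality relations, we get
\[
\int\ol f\,\partial_\tau\Phi_{n+1}\,d\mu_\tau=-\int\ol f\,\Phi_{n+1}\,d\sigma\qquad(\deg f\le n).
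\]
For $f=K_n(\cdot,0)=\vp_n^*/\|\Phi_n\|$, the left side is $\partial_\tau\Phi_{n+1}(0)$, which gives the second formula. Since $\rho_n|\vp_{n+1}|\le2|\vp_n|$ on $\T$, the first inequality follows. The second follows from the first and
\be\label{rdiff}
r_{n+1}-r_n=\log\frac{1-|\alpha_n(\nu)|^2}{1-|\alpha_n(\mu)|^2}.
\ee
\end{proof}

\subsection{The discriminant as a block Jacobi matrix}
The following device is due to Damanik--Killip--Simon \cite{dks}. Let $\chi_{2k}=z^{-k}\vp_{2k}^*$ and $\chi_{2k-1}=z^{1-k}\vp_{2k-1}$ be the CMV basis, obtained by orthonormalizing $1,z,z^{-1},z^2,\dots$. Let $J$ be the matrix of multiplication by $\cD$ in this basis.

The coefficients of $z^{\pm p}$ in $\cD$ are $1/(\rho^0_0\cdots\rho^0_{q-1})$. Comparing extreme coefficients, we see that $J_{ll'}=0$ for $|l-l'|>q$, and
\be\label{extreme}
J_{l,l+q}=\prod_{k=l}^{l+q-1}\rho_k/\rho_k^0 .
\ee
Hence $J$ is a self-adjoint block Jacobi matrix with $q\times q$ blocks,
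\[
(Jy)_k=\sfa_{k-1}^*y_{k-1}+\sfb_ky_k+\sfa_ky_{k+1},
\]
where $\sfa_k$ is triangular with the numbers \eqref{extreme} on its diagonal.

Let $J_0$ be the two-sided matrix with $\sfa_k\equiv1$ and $\sfb_k\equiv0$. If $\alpha=\beta$, the Cayley--Hamilton theorem gives $\cD\chi_l=\chi_{l+q}+\chi_{l-q}$ for $l\ge q$. The entries of a CMV matrix are smooth functions of nearby Verblunsky coefficients. Therefore, if $\mu$ has limit $\beta$,
\be\label{entries}
\sum_{l'}|(J-J_0)_{ll'}|\le C\sum_{|k-l|\le2q+2}|\alpha_k-\beta_k|\qquad(l\ge q).
\ee

\subsection{The Hundertmark--Simon Theorem}
For a self-adjoint $H$ with essential spectrum in $[-2,2]$, let $\cE(H)=\sum g(x)$, summed with multiplicity over the eigenvalues outside $[-2,2]$.

\begin{theorem}[Hundertmark--Simon \cite{hs}]
The eigenvalues $x\notin[-2,2]$ of the scalar operator $y_k\mapsto y_{k-1}+b_ky_k+y_{k+1}$, on the half-line or the whole line, satisfy $\sum(x^2-4)^{1/2}\le\sum_k|b_k|$.
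\end{theorem}

Let $V$ be self-adjoint with finitely many nonzero entries. Then $\pm V\le W$, where $W$ is diagonal and $W_{ll}=\sum_{l'}|V_{ll'}|$. Each of $J_0\pm W$ is a direct sum of $q$ scalar operators, and $2g(x)\le(x^2-4)^{1/2}$. The min-max principle thus gives
\be\label{lt}
\cE(J_0+V)\le\sum_{l,l'}|V_{ll'}| .
\ee

\section{Proof of Theorem \ref{thm1}}

Put $b_n=\zeta\vp_n(\zeta)/\vp_n^*(\zeta)\in\T$ and $s_n=(\gamma^{-1}+K_n(\zeta,\zeta))/|\vp_n(\zeta)|^2$. By \eqref{szego} and \eqref{wong},
\be\label{system}
b_{n+1}=\zeta\frac{b_n-\ol{\alpha_n}}{1-\alpha_nb_n},\quad
s_{n+1}=1+\frac{\rho_n^2s_n}{|1-\alpha_nb_n|^2},\quad
\alpha_n(\nu)=\alpha_n+\frac{\ol{b_n}-\alpha_n}{s_n}.
\ee
The factor $\rho_n^2/|1-\alpha_nb_n|^2$ equals both $|\partial b_{n+1}/\partial b_n|$ and $|\vp_n(\zeta)/\vp_{n+1}(\zeta)|^2$.

The M\"obius maps $b_{kp}\mapsto b_{(k+1)p}$ converge to a hyperbolic map. Its fixed points $b^+$ and $b^-$ on $\T$ have multipliers $e^{-2pG(\zeta)}$ and $e^{2pG(\zeta)}$ respectively.

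\medskip
\noindent\textbf{First Case: $b_{kp}\to b^-$.} Then $\vp_n(\zeta)$ decays exponentially, so $\mu(\{\zeta\})=\lim K_n(\zeta,\zeta)^{-1}>0$. By \eqref{wong}, $\alpha_n(\nu)-\alpha_n$ is exponentially small, which gives \eqref{est1} and \eqref{est2}.

\medskip
\noindent\textbf{Second Case: $b_{kp}\not\to b^-$.} Then $b_{kp}$ lies outside a fixed neighborhood of $b^-$ infinitely often. Given a small arc around $b^+$, a fixed number of periods takes such points into the arc when $k$ is large, and all later maps send the arc into itself. Hence $b_{kp}\to b^+$. It follows that $n^{-1}\log|\vp_n(\zeta)|\to G(\zeta)$ and $\mu(\{\zeta\})=0$.

The recursion for $s_{kp}$ is affine, with convergent coefficients and limiting slope $e^{-2pG(\zeta)}<1$. So $y_k=(\arg b_{kp},s_{kp})$ converges to a point $y_\infty$ that depends only on $\beta$ and $\zeta$. By \eqref{system}, $\alpha_n(\nu)$ has a $p$-periodic limit depending only on $\beta$ and $\zeta$. We call it $\mathcal S_\zeta\beta$. It has the same set $E$, because $\mu$ and $\nu$ have the same essential support.

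Write $y_{k+1}=\Psi(y_k,a_k)$, where $a_k=(\alpha_{kp},\dots,\alpha_{kp+p-1})$. At the limit point, $\partial_y\Psi$ is triangular with both eigenvalues equal to $e^{-2pG(\zeta)}$. Therefore, in a suitable norm and near that point,
\[
\|\Psi(y,a)-\Psi(y',a')\|\le\vartheta_0\|y-y'\|+C|a-a'|,\qquad\vartheta_0<1 .
\]
We iterate this inequality for the pairs $(y_k,y_\infty)$ and $(y_{k+1},y_k)$. Since $\alpha_{kp+j}(\nu)$ is a smooth function of $(y_k,a_k)$ for $0\le j<p$, we obtain \eqref{est1} and \eqref{est2}.

For $\beta_n\equiv L$, let $S=\sin(\theta/2)$, $R=\cos(\theta/2)$ and $Q=(|L|^2-S^2)^{1/2}$. The attracting fixed point of \eqref{system} is given by
\be\label{fixed}
Lb^+=-\zeta^{1/2}(Q+iS),\qquad\frac{|1-Lb^+|^2}{1-|L|^2}=\frac{R+Q}{R-Q},\qquad s_\infty=\frac{R+Q}{2Q}.
\ee
Since $\ol{Lb^+}-|L|^2=(R+Q)(iS-Q)$, we get $\ol L\lim\alpha_n(\nu)=(S+iQ)^2=|L|^2e^{i\omega(\zeta)}$. This proves Theorem \ref{thm1}. \qed

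\medskip
We record a by-product. By \eqref{det}, $\sum_{k\le n}r_k=\log(1+\gamma K_n(\zeta,\zeta))$, so $e^{-r_n}=1-1/s_n$. Together with \eqref{add}, this shows that for a finite sum $\sigma$ of point masses in the gaps, $r_n(\mu,\sigma)$ is asymptotically $p$-periodic, and
\be\label{mean}
\frac1n\sum_{k\le n}r_k(\mu,\sigma)\to2\sum G(\zeta).
\ee
The last sum is over the atoms of $\sigma$ that are not atoms of $\mu$.

\section{Proof of Theorem \ref{thm2}}

By \eqref{lip}, it is enough to show that points with a small Blaschke sum make $\limsup r_n$ small. We construct a trial function for $\Phi_n(\nu)$ from the $\chi_l$ with $l$ near $n$, where the coefficients are almost periodic. It will vanish at most of the new points, and at the others it will be small enough to overcome the growth of the $\chi_l$.

\subsection{Tame measures}
For use in Corollary \ref{cor}, we allow a general length scale $\ell_n$, with $1\le\ell_n\le n$ and $\ell_n\to\infty$. A sequence of integer intervals $[m_n,m_n']$ is \emph{short} if $|m_n-n|+|m'_n-n|=o(\ell_n)$. Consider the following conditions on a measure with limit $\beta$.
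\begin{enumerate}
\item[(T1)] Condition (A) or (B) holds, with the limit taken along all short sequences of intervals.
\item[(T2)] There is $M$ such that, for all large $n$, $|\vp_m(z)|\le e^{M\sqrt{\ell_n}}$ whenever $m\le n$, $z\in\T\setminus E$ and $G(z)\le1/(M\sqrt{\ell_n})$.
\end{enumerate}
We call $\mu$ \emph{tame} if both hold for some scale. In either case of (T1), $\prod\rho_k/\rho^0_k\to1$ along short sequences.

\begin{lemma}\label{lemtame}
If $\mu$ is tame and $\zeta$ is in a gap, then $\nu=\mu+\gamma\delta_\zeta$ is tame.
\end{lemma}

\begin{proof}
By \eqref{est1},
\[
\sum_{k=m}^{m'}|\alpha_k(\nu)-\beta_k'|\le C\sum_{k=m}^{m'}|\alpha_k-\beta_k|+o(1)\qquad(m\to\infty),
\]
so (A) is preserved. For (B), let $r^\infty_n$ be the periodic limit of $r_n$. By \eqref{rdiff} and its limiting form, the logarithms of the products over $[m,m']$ for $\nu$ and for $\mu$ differ by $\frac12(r_{m'+1}-r_{m'+1}^\infty)-\frac12(r_m-r_m^\infty)$, which tends to zero.

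The Christoffel--Darboux formula gives $|K_{m-1}(z,\zeta)|\le2|\vp_m(z)\vp_m(\zeta)|/|z-\zeta|$ on $\T$. Also $|\vp_m(\zeta)|^2\le CK_{m-1}(\zeta,\zeta)$. So \eqref{ger} gives $|\vp_m(z,\nu)|\le C|\vp_m(z)|$ when $G(z)\le G(\zeta)/2$. Hence (T2) holds with a larger $M$.
\end{proof}

\subsection{The matrices $J^I$}
For an interval $I=[i,j]$ of block indices, let $J^I$ be the two-sided block Jacobi matrix that agrees with $J$ on $I\times I$ and with $J_0$ elsewhere. For $x=w+w^{-1}$, let $u_k$ be the $q\times q$ matrix solution of $J^Iu=xu$ with $u_k=w^k1$ for $k\ge j$. Then
\[
u_k=X(w)w^k+Y(w)w^{-k}\qquad(k\le i).
\]
By backward recursion, $w^{-k}u_k$ is a polynomial in $w$. Hence so is $(1-w^2)X=w^{1-i}(u_{i-1}-wu_i)$, and
\be\label{xzero}
|\det X(0)|^{-1}=\prod_{k=i}^{j-1}\det\sfa_k=\prod_{t=0}^{q-1}\ \prod_{k=iq+t}^{jq+t-1}\rho_k/\rho_k^0 .
\ee
For $|w|=1$, $w\ne\pm1$, the constancy of the Wronskian $u_k^*\sfa_ku_{k+1}-u_{k+1}^*\sfa_k^*u_k$ gives $X^*X=1+Y^*Y$. Therefore
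\be\label{xy}
\|X^{-1}\|\le1,\qquad 1+\|Y\|^2=\|X\|^2\le|\det X|^2 .
\ee

\begin{lemma}\label{lemwindow}
Assume (T1). Let $I=[i_n,j_n]$, where $[qi_n,qj_n]$ is short. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item $\cE(J^I)\to0$.
\item $\int_0^{2\pi}\log|\det X(e^{i\phi})|\,d\phi\to0$.
\item Let $i_n+2\le h_n\le j_n-1$, and let $e_l,e_{l'}$ be basis vectors in the blocks $h_n-1$ and $h_n$. The complex spectral measures of $J^I$ and of $J_0$ for the pair $e_l,e_{l'}$ differ by $o(1)$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In case (A), use \eqref{entries} and \eqref{lt}. In case (B), we have $\cE(J)<\infty$. Put $g_n=g(2+\|J^I-J_0\|)$, which tends to zero. By min-max, the compression $J_I$ of $J$ to $I$ satisfies $\cE(J_I)\le\sum\min(g(x),g_n)$, summed over the eigenvalues of $J$. This tends to zero by dominated convergence. The matrix $J^I$ differs by rank at most $4q$ from the direct sum of $J_I$ and two free half-line matrices. By interlacing, $\cE(J^I)\le\cE(J_I)+8qg_n\to0$.

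(2) This is a form of Case's sum rule; see \cite{ks}. Let $\mathcal G=(x-J^I)^{-1}$. For $l<i$ and $k>j$, its block $\mathcal G_{kl}$ equals $w^{k-l}X(w)^{-1}/(w^{-1}-w)$. The poles of a resolvent are simple. So each zero of $\det X$ in $\mathbb D$ corresponds to an eigenvalue and has order at most $q$. By \eqref{xy} and Jensen's formula,
\[
0\le\frac1{2\pi}\int\log|\det X|\,d\phi\le\log|\det X(0)|+q\,\cE(J^I).
\]
The right side tends to zero by \eqref{xzero} and (1).

(3) Write $h=h_n$, and let $u,X,Y$ now belong to the interval $[h,j_n]$. By (2) and \eqref{xy}, $YX^{-1}\to0$ in measure on $|w|=1$. Hence $u_{h-1}u_h^{-1}\to w^{-1}$, and the equation at $h$ gives $M_h^+:=u_{h+1}u_h^{-1}\to w$, both in measure. To the right of $h$, $u$ is also the decaying solution for $J^I$, so $\mathcal G_{h+1,h}=M_h^+\mathcal G_{hh}$.

The proof of (2) is unchanged if the order of the blocks is reversed. Thus $\mathcal G_{h-1,h}=M_h^-\mathcal G_{hh}$ with $M_h^-\to w$ in measure, and
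\[
\mathcal G_{hh}=(x-\sfb_h-\sfa_hM_h^+-\sfa_{h-1}^*M_h^-)^{-1}\to(w^{-1}-w)^{-1}.
\]
The same holds with $h-1$ in place of $h$. So on these two blocks, the boundary values of $\mathcal G$ converge in measure to those for $J_0$.

Now fix a unit vector in $\mathbb C^{2q}$ and place it in these blocks. The density $f_n$ of the absolutely continuous part of its spectral measure for $J^I$ converges in measure to its density $f$ for $J_0$, and $\int f=1$. The distance between the two probability measures is therefore $2\int(f-f_n)^+\to0$. Polarization finishes the proof.
\end{proof}

Since the short sequence is arbitrary, each of these quantities is as small as we please, uniformly over the intervals with $qI\subset[n-\lambda\ell_n,n+\lambda\ell_n]$, once $\lambda$ is small and $n$ is large.

\begin{lemma}\label{lemgrowth}
A measure satisfying (A) or (B) is tame, with $\ell_n=n$.
\end{lemma}

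\begin{proof}
We must prove (T2). Let $\mathsf M(x)$ be the transfer matrix of $J^I$ that maps $(y_{i-1},y_i)$ to $(y_j,y_{j+1})$. It is a polynomial of degree at most $j-i+1$. For real $x$ it preserves the Wronskian, so $\|\mathsf M\|=\|\mathsf M^{-1}\|\ge1$. Applying $\mathsf M^{-1}$ to the solutions $u(e^{\pm i\phi})$ and using \eqref{xy}, we get
\[
\|\mathsf M(2\cos\phi)\|\le C\big(|\det X(e^{i\phi})|+|\det X(e^{-i\phi})|\big)/|\sin\phi| .
\]
By Lemma \ref{lemwindow}, there are $i_0\ge1$ and $\lambda>0$ such that $\int\log\|\mathsf M(2\cos\phi)\|\,d\phi\le C$ whenever $i_0\le i\le j\le(1+\lambda)i$.

The function $\log\|w^{j-i+1}\mathsf M(w+w^{-1})\|$ is subharmonic. The Poisson estimate therefore gives
\[
\log\|\mathsf M(x)\|\le j\,g(x)+C/(1-|w|).
\]
This is at most $C\sqrt j$ on the ellipse $g(x)=j^{-1/2}$, and the maximum principle gives the same bound inside it.

The transfer matrix of $J$ across $I$ differs from $\mathsf M$ by bounded factors, and $(\ol{\chi_l(z)})_l$ solves $Jy=\cD(z)y$ for $z\in\T$. Split $[i_0,\lfloor m/q\rfloor]$ into intervals as above, whose right endpoints decrease geometrically. Summing the bounds gives $\log|\vp_m(z)|=\log|\chi_m(z)|\le C\sqrt n$ for $m\le n$ and $qG(z)\le n^{-1/2}$.
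\end{proof}

\subsection{A polynomial with prescribed zeros}
Let $\|F\|_\infty$ denote the maximum of $|F|$ on $|w|=1$.

\begin{lemma}\label{lempoly}
Let $0<s\le\frac14$ and $\kappa_1,\dots,\kappa_d\in[0,\frac14]$, with repetitions allowed. Put $\hat\kappa_j=\max(\kappa_j,s)$. There is a real polynomial $F(w)$ with $F(0)=1$ that is divisible by $\prod_jw^2\big((w+w^{-1})^2-4\cosh^2\kappa_j\big)$ and satisfies
\[
\log\|F\|_\infty\le16\sum_j\hat\kappa_j,\qquad\deg F\le13\sum_j\frac1{\hat\kappa_j}+\frac2s\log\frac1s .
\]
\end{lemma}

\begin{proof}
First let $0<t\le1$ and $\kappa_1,\dots,\kappa_k\in[0,t/2]$, with $k\ge1$. Put $m=\lceil(4\pi k+\log(1/t))/t\rceil$ and $\phi_j=2\pi j/m\le t/2$. Define
\[
f(w)=\big(1-e^{-mt}w^m\big)\prod_{j=1}^k\frac{1-2w\cosh\kappa_j+w^2}{(1-e^{-t+i\phi_j}w)(1-e^{-t-i\phi_j}w)} .
\]
The zeros of the denominator are distinct zeros of the first factor. So $f$ is a real polynomial of degree $m$, and $f(0)=1$.

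For $|w|=1$ and $x=w+w^{-1}$, the $j$-th quotient has modulus
\[
e^t\,\frac{2\cosh\kappa_j-x}{|2\cosh(t-i\phi_j)-x|}\le e^t,
\]
because $\cosh t\cos\phi_j\ge\cosh t\cos(t/2)\ge\cosh(t/2)\ge\cosh\kappa_j$. Since $e^{-mt}\le t$, we get $\|f\|_\infty\le(1+t)e^{kt}\le e^{2kt}$.

In general, for $i\ge1$, group together the $k_i$ indices with $2^{i-1}s\le\hat\kappa_j<2^is$. For each nonempty group, construct $f_i$ as above with $t_i=2^{i+1}s$. Note that $2\hat\kappa_j<t_i\le4\hat\kappa_j\le1$ in that group. Let $F(w)=\prod_if_i(w)f_i(-w)$. Then
\[
\log\|F\|_\infty\le4\sum_ik_it_i,\qquad\deg F\le2\sum_i\frac{4\pi k_i+1+\log(1/s)}{t_i},
\]
and $\sum_i1/t_i\le1/(2s)$. Both bounds follow.
\end{proof}

\subsection{The trial function}

\begin{lemma}\label{lemkey}
Let $\mu$ be tame, and let $\sigma=\sum\gamma_j\delta_{\zeta_j}$ be a Blaschke measure with $\eta:=q\sum_jG(\zeta_j)\le\frac14$. Then $\limsup_nr_n(\mu,\sigma)\le32\eta$.
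\end{lemma}

\begin{proof}
\textbf{We first choose the parameters.} Fix $0<\eps<\frac14$ and put $\delta_0=e^{-51}$. Let $F_0$ be the polynomial of Lemma \ref{lempoly} for $s=\eps$ and the single number $0$. It vanishes at $\pm1$, so there is $H=H(\eps)$ with $e^8|F_0(e^{i\phi})|\le H|\sin\phi|$. For small $\lambda>0$, put
\[
N=\lfloor\lambda\ell_n\rfloor,\quad m=n-Nq,\quad h=\lfloor m/q\rfloor,\quad I=[h-N,h+N],\quad\pi_n=\prod_{l=m}^{n-1}\frac{\rho_l}{\rho_l^0}.
\]
By (T1) and Lemma \ref{lemwindow}, we can fix $\lambda$ so that for all large $n$:
\begin{enumerate}
\item[(a)] $\pi_n^2\ge e^{-\eps}$ and $\cE(J^I)\le\delta_0\eps/50$;
\item[(b)] the four spectral measures of $J^I$ for the vectors $e_m,e_{m-q}$ are within $\eps/(4H^2)$ of those of $J_0$ in total variation.
\end{enumerate}
Let $s=(\eps/N)^{1/2}$ and $k=\lfloor Ns/50\rfloor$. Then $1/s$ and $k$ are comparable to $\sqrt{\ell_n}$. So we can fix $\delta\in(0,\delta_0)$, independent of $n$, such that for large $n$
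\be\label{delta}
\delta s\le\frac1{M\sqrt{\ell_n}},\qquad\text{and}\qquad(\delta/\delta_0)^ke^{M\sqrt{\ell_n}}\to0 .
\ee

\textbf{Next, we choose the zeros.} Put $\kappa_j=g(\cD(\zeta_j))$, so that $\sum\kappa_j=\eta$. Apply Lemma \ref{lempoly}, with this $s$, to the list consisting of
\begin{itemize}
\item the number $0$, repeated $k$ times;
\item the numbers $g(x)>\delta_0s$, where $x$ is an eigenvalue of $J^I$;
\item the numbers $\kappa_j>\delta s$.
\end{itemize}
Call the resulting polynomial $F_1$. Each of the first two groups contributes at most $\eps/50$ to $\sum\hat\kappa$. Since $1/\hat\kappa\le\hat\kappa/s^2$, each contributes at most $N/50$ to $\sum1/\hat\kappa$. If the third group has $d$ members, then $sd\le\sum_j\min(s,\kappa_j/\delta)\to0$. So it contributes at most $\eta+o(1)$ to the first sum and $d/s=o(N)$ to the second.

Hence, for large $n$, the polynomial $F=F_0F_1=\sum_lf_lw^l$ satisfies
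\be\label{fbounds}
f_0=1,\quad\deg F\le N,\quad\|F\|_\infty\le e^{16(\eta+2\eps)},\quad|F(e^{i\phi})|\le H|\sin\phi| .
\ee

Let $U_l(x)=(w^{-l-1}-w^{l+1})/(w^{-1}-w)$, and define
\begin{align*}
V_1(x)&=\sum_lf_lU_{N-l}(x)=\frac{w^{-N-1}F(w)-w^{N+1}F(1/w)}{w^{-1}-w},\\
V_2(x)&=\sum_lf_lU_{N-l-1}(x)=\frac{w^{-N}F(w)-w^{N}F(1/w)}{w^{-1}-w}.
\end{align*}
These are real monic polynomials of degrees $N$ and $N-1$, bounded by $H$ on $[-2,2]$. Both are divisible by $\prod(x^2-4\cosh^2\kappa)$, the product being over our list. In particular, they vanish to order $k$ at $\pm2$.

On the disks $|x\mp2|\le s^2$ we have $g(x)\le s$. So Bernstein's inequality gives $|V_i|\le He^{Ns}\le He^{51k}$ there, for large $n$. If $x$ is real, $|x|\ge2$ and $g(x)\le\delta's$ with $\delta'\le\delta_0$, then $|x|-2\le\delta's^2$. The Schwarz lemma then gives
\be\label{small}
|V_1(x)|,\ |V_2(x)|\le H(\delta'/\delta_0)^k .
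\ee
Taking $\delta'=\delta_0$, we conclude that $|V_1|,|V_2|\le H$ on the whole spectrum of $J^I$.

\textbf{Now we estimate the trial function}
\[
P=V_1(\cD)\chi_m-V_2(\cD)\chi_{m-q}.
\]
Its coefficients in the CMV basis form the vector $V_1(J)e_m-V_2(J)e_{m-q}$. Because of the degrees of $V_1$ and $V_2$, this vector does not change if $J$ is replaced by $J^I$. By (b), its squared norm changes by at most $\eps$ if $J^I$ is then replaced by $J_0$. Since $U_l(J_0)e_m-U_{l-1}(J_0)e_{m-q}=e_{m+lq}$, the vector for $J_0$ is $\sum_lf_le_{n-lq}$. By \eqref{fbounds},
\[
\|P\|_\mu^2\le e^{32(\eta+2\eps)}+\eps .
\]
If $\kappa_j>\delta s$, then $P(\zeta_j)=0$. Otherwise (T2), \eqref{delta} and \eqref{small} give
\[
|P(\zeta_j)|\le2H(\delta/\delta_0)^ke^{M\sqrt{\ell_n}}\to0,
\]
uniformly in $j$. Hence $\|P\|_\sigma\to0$.

Finally, $P$ lies in the span of the first $n+1$ terms of $1,z,z^{-1},\dots$. By \eqref{extreme}, its coefficient of $\chi_n$ is $\pi_n$, so its coefficient of the last monomial is $\pi_n/\|\Phi_n\|_\mu$. In that span, the least $L^2(\nu)$ norm of an element with last coefficient $1$ is $\|\Phi_n(\nu)\|_\nu$, where $\nu=\mu+\sigma$. Therefore
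\[
\limsup_ne^{r_n}\le\limsup_n\|P\|_\nu^2/\pi_n^2\le e^\eps\big(e^{32(\eta+2\eps)}+\eps\big).
\]
Let $\eps\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Enumerate all the atoms of $\sigma$ as $\zeta_1,\zeta_2,\dots$, and let $\nu_k=\mu+\sum_{j\le k}\gamma_j\delta_{\zeta_j}$. By Theorem \ref{thm1}, $\nu_k$ has a $p$-periodic limit $\beta^{(k)}$ with the same set $E$. It is obtained from $\beta$ by applying $\mathcal S_{\zeta_j}$ for those $j\le k$ with $\mu(\{\zeta_j\})=0$. By Lemmas \ref{lemgrowth} and \ref{lemtame}, $\nu_k$ is tame. For large $k$, we apply Lemma \ref{lemkey} and \eqref{lip} to $\nu_k$ and the remaining masses:
\[
\limsup_{n\to\infty}|\alpha_n(\mu+\sigma)-\beta^{(k)}_n|\le64\,q\sum_{j>k}G(\zeta_j).
\]
The right side tends to zero as $k\to\infty$. So $(\beta^{(k)})$ is a Cauchy sequence in the isospectral torus, and its limit is the limit of $\mu+\sigma$.
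\end{proof}

Note that this argument shows that every tame measure is stable.

\section{Proof of Theorem \ref{thm3}}

\subsection{From norms to Verblunsky coefficients}
We need a converse to \eqref{lip} for masses placed near a single edge.

\begin{lemma}\label{lemrigid}
Let $\xi$ be an edge. There are $c_*\in(0,1)$ and a neighborhood $U\subset\T$ of $\xi$, depending only on $E$, $p$ and $\xi$, with the following property. Let $\beta$ be in the isospectral torus, let $n_0$ be a multiple of $q$, and suppose $|\alpha_n(\mu)-\beta_n|\le c_*$ for $n\ge n_0$. Let $\sigma$ be supported in $U$, with $r_{n_0}\le c_*$ and $\sup_{n\ge n_0}r_n>1$. Then
\[
|\alpha_n(\mu+\sigma)-\alpha_n(\mu)|\ge10c_*\quad\text{for some }n\ge n_0 .
\]
\end{lemma}

\begin{proof}
In \eqref{jordan}, write $\mathcal Nv=\psi(v)v^0$, where the functional $\psi$ has kernel $\mathbb Cv^0$. For $v\in\mathbb C^2$, put
\[
Q(v)=\ol{(\xi v_1-\ol{\beta_0}v_2)}\,v_2,\qquad Q_j(v)=Q(T_q(\xi)^jv)=Q(v+j\mathcal Nv).
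\]
Since $|v_1^0|=|v_2^0|$, we have $Q(v^0)\ne0$. Moreover,
\[
Q_2-2Q_1+Q_0=2|\psi|^2Q(v^0).
\]
The Hermitian form $\re(Q_0/Q(v^0))$ is positive on $\ker\psi$, so it becomes positive definite when a large multiple of $|\psi|^2$ is added. Hence there are $d_0,d_1,d_2\in\mathbb C$ with $\re\sum_jd_jQ_j(v)\ge2\|v\|^2$.

This positivity persists under small changes of $\xi$ and of the coefficients. By compactness of the torus, we can therefore choose $t_0>0$, $D\ge1$ and $U$, all independent of $\beta$, and numbers $d_j$ with $\sum|d_j|\le D$, such that
\be\label{positive}
\re\sum_{j=0}^2d_j\,\rho_{n+jq}\ol{\vp_{n+jq+1}(z)}\vp^*_{n+jq}(z)\ge|\vp_n(z)|^2\qquad(z\in U).
\ee
Here $n$ is any multiple of $q$, and the measure is any one with $|\alpha_k-\beta_k|\le t_0$ for $n\le k\le n+2q$.

For small $c_*$, \eqref{lip} gives $r_{k+1}\le C_0r_k$ for $k\ge n_0$, where $C_0\ge1$ depends only on the torus. Choose $t>0$ with $3C_0^{2q}t\le\min(t_0,1)$, and then $c_*\le C_0^{-q}t/(10D)$.

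If $r_n\le t$ for all multiples $n\ge n_0$ of $q$, then $\sup_{n\ge n_0}r_n<1$, contrary to our assumption. So there is a multiple $n\ge n_0$ of $q$ with $r_n\le t<r_{n+q}$. Then $r_n\ge C_0^{-q}t$, and $r_k\le C_0^{2q}t$ for $n\le k\le n+2q$. By \eqref{lip}, every measure $\mu+\tau\sigma$ with $0\le\tau\le1$ satisfies \eqref{positive}. We integrate \eqref{positive} against $d\sigma\,d\tau$ and use \eqref{flow}:
\[
\re\sum_{j=0}^2d_j\big(\alpha_{n+jq}(\mu+\sigma)-\alpha_{n+jq}(\mu)\big)\ge r_n\ge10Dc_* .
\]
The lemma follows.
\end{proof}

We call a finite sum $\sigma$ of point masses in $U\setminus E$ \emph{active} for $\mu$ if $\sup_nr_n(\mu,\sigma)>1$.

\begin{lemma}\label{lemglue}
Starting from an asymptotically periodic measure, add in succession measures $\sigma_1,\sigma_2,\dots$, each a finite sum of point masses in the gaps. At each step there is a positive bound on the total mass of $\sigma_i$, depending only on the earlier steps, such that the following holds. If these bounds are respected, and infinitely many $\sigma_i$ are active for the measure to which they are added, then the final measure is finite and is not asymptotically periodic.
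\end{lemma}

\begin{proof}
Let $\mu'$ be the measure before step $i$. By Theorem \ref{thm1}, it has a limit $\beta'$ in the torus. Choose a multiple $n_0\ge i$ of $q$ such that $|\alpha_n(\mu')-\beta'_n|\le c_*$ for $n\ge n_0$. If the mass of $\sigma_i$ is small enough, then $r_n(\mu',\sigma_i)\le c_*$ for $n\le n_0+q\,i!$.

Suppose $\sigma_i$ is active. Lemma \ref{lemrigid} gives $k\ge n_0$ with $|\alpha_k(\mu'+\sigma_i)-\beta'_k|\ge9c_*$. Let $k'\in[n_0,n_0+q\,i!)$ be congruent to $k$ modulo $q\,i!$. By \eqref{lip}, $|\alpha_{k'}(\mu'+\sigma_i)-\beta'_k|\le3c_*$. So the coefficients with indices $k$ and $k'$ differ by at least $6c_*$.

We also require the masses to be summable, and the later ones to be so small that together they change each of these two coefficients by less than $c_*$. Then, for infinitely many $i$, the final measure has two coefficients that differ by at least $4c_*$, and whose indices are at least $i$ and congruent modulo $i!$. This excludes every period.
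\end{proof}

\subsection{Proof of statement (1)}
Let $\Gamma$ be a short open arc in the gap, with endpoint $\xi$ and $\mu(\Gamma)=0$. Suppose that $n^{-1/2}\log|\vp_n(\xi)|\to\infty$ along a subsequence. We work along this subsequence and show that $\mu$ is not stable.

Let $P=K_n(\cdot,\xi)/K_n(\xi,\xi)^{1/2}$, so that $\|P\|_\mu=1$ and $|P(\xi)|\ge|\vp_n(\xi)|$. By the Christoffel--Darboux formula, the zeros of $P$ lie on $\T$. None lies in $\Gamma$. Indeed, if $P=(z-a)P_1$ with $a\in\Gamma$, the reproducing property gives $\int\ol{(z-a)}(z-\xi)|P_1|^2d\mu=0$. This is impossible, since $\ol{(z-a)}(z-\xi)$ has constant argument off the arc between $\xi$ and $a$.

Let $z\in\Gamma$ with $|z-\xi|=O(1/n)$. A zero $a$ close to $\xi$ lies on the other side of $\xi$, so $|z-a|\ge|\xi-a|$. Every other zero satisfies $|z-a|\ge(1-C/n)|\xi-a|$. Hence
\be\label{plower}
|P(z)|\ge c|\vp_n(\xi)| .
\ee

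Let $t(z)$ be the real trigonometric polynomial of degree one that maps $\T\setminus\Gamma$ onto $[-1,1]$ and exceeds $1$ on $\Gamma$. Let $k=\lceil\sqrt n\,\rceil$, let $\mathsf T_k$ be the Chebyshev polynomial of the first kind, and fix $0<\delta<1$. Choose $z_1,\dots,z_k\in\Gamma$ near $\xi$ with
\[
\mathsf T_k(t(z_j))=y_j:=1+\delta^2j/k,\qquad\text{and put}\quad\sigma=\frac\delta k\sum_{j=1}^k\delta_{z_j}.
\]
Since $\mathsf T_k(t)\ge1+k^2(t-1)$ for $t\ge1$, we have $|z_j-\xi|\le C\delta^2/k^2$. So $\sigma$ has mass $\delta$ and is supported in $U$ for large $n$, and $\sum_j\dist(z_j,E)^{1/2}\le C\delta$.

For a polynomial $R$ of degree less than $k$, put $f=z^{k^2}R(\mathsf T_k(t(z)))P(z)$. These $f$ form a $k$-dimensional space of polynomials of degree at most $9n$. By Lagrange interpolation at the points $y_j$,
\[
\|f\|_\mu\le\max_{[-1,1]}|R|\le\frac{(6k/\delta^2)^{k-1}}{(k-1)!}\max_j|R(y_j)|\le\Big(\frac{17}{\delta^2}\Big)^k\max_j|R(y_j)| .
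\]
Together with \eqref{plower}, this gives $\|f\|_\sigma^2\ge\Lambda\|f\|_\mu^2$, where
\[
\Lambda=\frac{c\,\delta}k\Big(\frac{\delta^2}{17}\Big)^{2k}|\vp_n(\xi)|^2 .
\]
Thus $\Sigma_{9n}$ has at least $k$ eigenvalues that are not less than $\Lambda$. By \eqref{det},
\[
\frac1n\sum_{l\le9n}r_l(\mu,\sigma)\ge\frac kn\log\Lambda\ge\frac{2\log|\vp_n(\xi)|}{\sqrt n}-C_\delta\to\infty .
\]

Now let $\sigma'$ be any fixed finite sum of point masses in the gaps. By \eqref{add} and monotonicity, $r_l(\mu+\sigma',\sigma)\ge r_l(\mu,\sigma)-r_l(\mu,\sigma')$. So \eqref{mean} shows that $\sigma$ is active for $\mu+\sigma'$ when $n$ is large. Since $\delta$ is arbitrary, we can apply Lemma \ref{lemglue}, taking $\delta\le2^{-i}$ at step $i$. The sum of the added measures is a Blaschke measure. Hence $\mu$ is not stable.

\subsection{Proof of statement (2)}
Fix an edge $\xi$ and a branch of $z^{1/2}$ near it. On $\T$, the numbers $u_n=z^{-n/2}\vp_n(z)$ obey
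\be\label{real}
\rho_nu_{n+1}=z^{1/2}u_n-\ol{\alpha_n}\,\ol{z^{1/2}u_n}.
\ee
Each step is a real-linear map of $\mathbb C$ with determinant $1$. With $y=z^{1/2}u_n$, we have
\be\label{arg}
\arg u_{n+1}=\arg y+\arg\big(1-\ol{\alpha_n}\,\ol y/y\big).
\ee

Let $z$ be at distance $d\ge0$ from $\xi$, on the side of the gap. Let $B(d,a)$ be the product of $p$ steps with coefficients $\beta_0,\dots,\beta_{p-2},\beta_{p-1}+\upsilon a$, where $|\upsilon|=1$ and $a\ge0$. After a change of sign and of basis,
\[
B(0,0)=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]

Consider the argument of the image of the first basis vector. It has positive derivative with respect to $\arg z$, because each step is a rotation by $\frac12\arg z$ followed by an orientation-preserving map. By \eqref{arg}, its gradient with respect to the last coefficient is nonzero. So at $(0,0)$ we have $\partial_dB_{21}\ne0$, and we can choose $\upsilon$ so that $\partial_aB_{21}>0$. Since $\det B=1$, we have $\partial_d\tr B=\partial_dB_{21}$ there. As $\tr B>2$ in the gap, it follows that $\partial_dB_{21}>0$. Thus, for small $h=d+a$,
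\[
B_{21}\ge ch,\qquad B_{12}\ge\tfrac12,\qquad B_{11},B_{22}\ge1-Ch .
\]
So $B$ preserves the positive quadrant. On that quadrant, the functional $\Lambda_h(v)=\sqrt h\,v_1+v_2$ satisfies
\be\label{cone}
\Lambda_h(Bv)\ge e^{c\sqrt h}\Lambda_h(v).
\ee

Take $k_0$ large, and put $\alpha_{kp+p-1}=\beta_{p-1}+\upsilon\eps_{kp+p-1}$ for $k\ge k_0$. Let $\alpha_n=\beta_n$ for all other $n$ except $n=k_0p-1$. By \eqref{arg}, varying this last coefficient over $\mathbb D$ lets $u_{k_0p}(\xi)$ span any real line but one. We choose it so that $\pm u_{k_0p}(\xi)$ lies in the open positive quadrant. The same is then true for $z$ near $\xi$. Since $\eps_n$ is monotone, \eqref{bv} holds.

Let $h_k=d+\eps_{kp+p-1}$. Then $\Lambda_{h_{k+1}}\ge(h_{k+1}/h_k)^{1/2}\Lambda_{h_k}$ on the quadrant, so \eqref{cone} gives
\[
|\vp_{Kp}(z)|\ge c\sqrt{h_{K-1}}\,\exp\Big(c\sum_{k_0\le k<K}\sqrt{h_k}\Big).
\]
For small $d>0$ this grows exponentially, so $\mu$ has no atoms in the gap near $\xi$. For $d=0$, take $K=\lfloor n/p\rfloor$ along a sequence with $n\eps_n\to\infty$. Then $\log|\vp_{Kp}(\xi)|\ge cn\sqrt{\eps_n}-C\log n$, and the quotient of the right side by $\sqrt n$ tends to infinity. By statement (1), $\mu$ is not stable. This proves Theorem \ref{thm3}. \qed

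\section{Proof of Theorem \ref{thm4}}

There are finitely many edges. So for one of them, with $U$ as in Lemma \ref{lemrigid}, we have $\sum_{\zeta_j\in U}G(\zeta_j)=\infty$. We apply Lemma \ref{lemglue}. At each odd step, we add a small mass at the first point $\zeta_j$ not yet used. At each even step, we add small masses at finitely many unused points of $U$ with $\sum G(\zeta_j)>1$. By \eqref{mean}, the measure added at an even step is active, however small its weights are. Every $\zeta_j$ receives a positive weight, and the final measure is not asymptotically periodic. \qed

\section{Proof of Corollary \ref{cor}}

Write $a_n=-\alpha_n=|L|-c_n$. The coefficients are real, so by symmetry it suffices to consider $z=e^{i\theta}$ with $0\le\theta\le2\arcsin|L|$. Put $S=\sin(\theta/2)$.

\medskip
\noindent\textbf{First Case: $c_n\le0$.} If $nc_n$ is bounded, then (A) holds and $\mu$ is stable. Suppose it is unbounded. In \eqref{system}, with $\zeta=z$, write $b_k=e^{i\psi_k}$. Then $\psi_0=\theta$ and
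\[
\psi_{k+1}=\theta+2\arctan\Big(\frac{1-a_k}{1+a_k}\tan\frac{\psi_k}2\Big),\qquad
\Big|\frac{\vp_{k+1}(z)}{\vp_k(z)}\Big|^2=\frac{1+a_k^2+2a_k\cos\psi_k}{1-a_k^2}.
\]
Fix $n$, and note that $a_k\ge a_n>|L|$ for $k\le n$. By \eqref{fixed}, the attracting fixed point for the constant coefficient $-a_n$ is $\psi^+=\theta/2+\arcsin(S/a_n)$. It lies in $[\theta,(\pi+\theta)/2]$.

The first expression above increases with $\psi_k$ and decreases with $a_k$. By induction, $0\le\psi_k\le\psi^+$ for $k\le n$. In particular $\cos\psi_k\ge-S\ge-a_n$. In this range, the second expression increases with $a_k$ and decreases with $\psi_k$. So it is at least its value at $(a_n,\psi^+)$. By \eqref{fixed}, that value is at least $\exp(2\sqrt{a_n^2-S^2})$. Therefore
\[
|\vp_n(z)|\ge|\vp_0|\exp\Big(n\sqrt{a_n^2-S^2}\Big).
\]
This shows that $\mu$ has no atoms in the gap. At the edge, the exponent is at least $n(2|Lc_n|)^{1/2}$, which is not $O(\sqrt n)$. By Theorem \ref{thm3}, $\mu$ is not stable.

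\medskip
\noindent\textbf{Second Case: $c_n\ge0$.} We show that $\mu$ is tame. Let $\ell_n$ be the least integer $\ell\in[1,n]$ with $\ell c_{n-\ell}\ge1$, or $\ell_n=n$ if there is none. Then $\ell_n\to\infty$, and for large $n$,
\[
c_k\ge\frac1{\ell_n}\quad(k<n-\ell_n),\qquad c_k<\frac1{\ell_n-1}\quad(k>n-\ell_n).
\]
The second inequality gives (T1). For (T2), it is enough to consider $z$ with $0\le|L|-S\le1/(2\ell_n)$.

The $k$-th step of \eqref{real} has determinant $1$, so it preserves the area spanned by a vector and its image. That is, it preserves the Tur\'an form
\[
Q_k(u)=S|u|^2-a_k\im(z^{1/2}u^2).
\]
Fix $k_0$ such that $a_k\ge0$ for $k\ge k_0$. For $k_0\le k<n-\ell_n$ we have $Q_k(u)\ge(S-a_k)|u|^2\ge\frac12c_k|u|^2$. Also $|Q_{k+1}(u)-Q_k(u)|\le(c_k-c_{k+1})|u|^2$. So, as long as $k+1<n-\ell_n$,
\[
Q_{k+1}(u_{k+1})\le\Big(1+2\,\frac{c_k-c_{k+1}}{c_k}\Big)Q_k(u_k)\le\Big(\frac{c_k}{c_{k+1}}\Big)^2Q_k(u_k).
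\]
It follows that $|u_k|^2\le C\ell_n^3$ for $k<n-\ell_n$.

After two more steps of bounded norm, at most $\ell_n$ steps remain before the index $n$. Each of them is within $O(1/\ell_n)$ of a fixed Jordan block with eigenvalue $1$. If we rescale one vector of the Jordan basis by $\sqrt{\ell_n}$, each has norm $1+O(\ell_n^{-1/2})$. Hence $|\vp_m(z)|\le C\ell_n^2e^{C\sqrt{\ell_n}}$ for $m\le n$, which gives (T2). So $\mu$ is tame, and therefore stable. This proves Corollary \ref{cor}. \qed

\end{document}
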